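\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{setspace}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\d{{\sf d}}
\def\s{{\sf s}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\FF{{\mathbb F}}
\def\bd{{\boldsymbol{\cdot}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[On the failure of Gao's conjecture by a constant factor]{On the failure of Gao's conjecture by a constant factor over $C_2^r \times (C_p \rtimes C_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. Gao's Conjecture predicts that its Erd\H os-Ginzburg-Ziv constant and its $\eta$-constant satisfy $\s(G)=\eta(G)+\exp(G)-1$. This has been verified for several families of non-abelian groups, and an abelian counterexample of exponent $6$ was found recently. We show that the conjecture is not even asymptotically true. It fails for infinitely many metabelian groups $C_2^r\times(C_p\rtimes C_q)$, with an error proportional to $\exp(G)$. For every $\varepsilon>0$, infinitely many of them satisfy $\s(G)>(4/3-\varepsilon)(\eta(G)+\exp(G)-1)$. The main step is an asymptotically sharp estimate for their $\eta$-constant.
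\end{abstract}

\maketitle

\section{Introduction}

A {\em zero-sum problem} asks how long a sequence over a finite group must be before some of its terms multiply to the identity. The theorem of Erd\H os, Ginzburg \& Ziv \cite{EGZ} is the model for problems in which the number of these terms is prescribed; see Gao \& Geroldinger \cite{GaGe} for a survey of the abelian case. A basic question is how much more it costs to prescribe this number than to bound it from above. We study this question over non-abelian groups, so we use multiplicative notation.

\subsection{Definitions and notations}

A {\em sequence} over a finite group $G$ is an element $S=g_1\bd\dots\bd g_k$ of the free abelian monoid $\F(G)$. In other words, it is an unordered list of {\em terms} from $G$, with repetitions allowed. Its {\em length} is $|S|=k$, and its divisors in $\F(G)$ are its {\em subsequences}. We write $g^{[j]}$ for $j$ copies of $g$, and $[a,b]$ for the set of integers from $a$ to $b$. The sequence $S$ is:
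\begin{itemize}
\item {\em product-one} if its terms can be ordered so that their product is $1$,
\item {\em short product-one} if it is product-one and $1\le |S|\le\exp(G)$,
\item {\em product-one free} if none of its non-empty subsequences is product-one,
\item {\em $n$-product-one free} if none of its subsequences of length $n$ is product-one.
\end{itemize}
Here $\exp(G)$ is the least common multiple of the orders of the elements of $G$. We consider three invariants:
\begin{enumerate}[(a)]
\item the {\em small Davenport constant} $\d(G)$, the largest length of a product-one free sequence,
\item the {\em $\eta$-constant} $\eta(G)$, the least length that forces a short product-one subsequence,
\item the {\em Erd\H os-Ginzburg-Ziv constant} $\s(G)$, the least length that forces a product-one subsequence of length $\exp(G)$.
\end{enumerate}

\subsection{Background}

If $S$ has no short product-one subsequence, then $S\bd 1^{[\exp(G)-1]}$ is $\exp(G)$-product-one free. Hence $\s(G)\ge\eta(G)+\exp(G)-1$. Gao proposed that this construction is always optimal over abelian groups. The version for arbitrary finite groups is the one studied in \cite{ABR,QWL}.

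\begin{conjecture}[Gao \cite{Ga}]\label{conjgao}
Every finite group $G$ satisfies $\s(G)=\eta(G)+\exp(G)-1$.
\end{conjecture}

The equality is known for the following groups, among others:
\begin{itemize}
\item abelian groups of rank at most two, or of exponent at most four (see \cite{Ga,GaGe}),
\item the groups $C_n\rtimes_s C_2$ treated by Avelar, Brochero Mart\'inez \& Ribas \cite{ABR},
\item non-abelian groups with a cyclic subgroup whose index is the least prime divisor of the group order, by Qu, Wang \& Li \cite{QWL}.
\end{itemize}

There are two closely related results in the opposite direction. Sidorenko \cite{Si} disproved the analogue of the conjecture in which $\exp(G)$ is replaced by a multiple of it, using a doubling construction over $C_2^r$. Wang \& Zeng \cite{WZ} combined his construction with a detailed analysis of short relations in $C_2^8$ to disprove Conjecture \ref{conjgao} itself. They showed that $G=C_2^7\times C_6$ satisfies $\s(G)\ge33$ and $\eta(G)\le27$.

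As far as we know, this is the only counterexample in the literature. It leaves open whether there are infinitely many, and whether the conjecture holds up to a bounded error or up to a factor $1+o(1)$.

\subsection{On the group $C_2^r\times(C_p\rtimes C_q)$ and the main results}

Throughout the paper, $p$ and $q$ are odd primes with $q\mid p-1$. By Dirichlet's Theorem, each $q$ admits infinitely many such $p$. Let $s$ have multiplicative order $q$ modulo $p$. For $r\ge1$, set
$$M=C_p\rtimes C_q=\langle x,y\mid x^q=y^p=1,\ yx=xy^s\rangle\qquad\text{and}\qquad G_{r,p,q}=C_2^r\times M.$$
These groups are metabelian. We also fix the notation
$$n=\exp(G_{r,p,q})=2pq\qquad\text{and}\qquad b=\lceil p\log_2(4eq)\rceil,$$
where $e$ is Euler's number. Notice that $b/n=O((\log q)/q)$, uniformly in $p$.

Our first result determines the $\eta$-constant up to an error $o(n)$ as $q\to\infty$, for ranks $r$ almost as large as $2n$.

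\begin{theorem}\label{thmeta}
Let $t\ge2$ and $r\ge1$ be integers such that $r+(2t+1)b\le 2n(1-1/t)$. Then
$$r+p+q-1\le\eta(G_{r,p,q})\le r+(2t+1)b.$$
\end{theorem}

Thus $\eta$ grows by about one for each factor $C_2$, whereas we will see that $\s(G_{r,p,q})>2r$. This answers both of the questions above for the class of all finite groups.

\begin{theorem}\label{thmgao}
Write $G=G_{r,p,q}$.
\begin{enumerate}[(a)]
\item If $q\ge211$ and $r=3pq-9b$, then
$$\s(G)\ge\eta(G)+\exp(G)-1+\frac{\exp(G)}{50}.$$
\item Let $0<\delta<1$. If $q$ is sufficiently large in terms of $\delta$, then every $r$ with $n\le r\le(2-\delta)n$ satisfies
$$\s(G)\ge\eta(G)+\exp(G)-1+(r-n-\delta n).$$
\item Let $\varepsilon>0$. If $q$ is sufficiently large in terms of $\varepsilon$, then for every $p$ there is an $r$ such that
$$\s(G)>\left(\frac43-\varepsilon\right)\big(\eta(G)+\exp(G)-1\big).$$
\end{enumerate}
\end{theorem}

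By (a), the error in Conjecture \ref{conjgao} is unbounded already among groups with an abelian normal subgroup of index $211$. By (c), an inequality $\s(G)\le c\,(\eta(G)+\exp(G))$ can hold for all finite groups only if $c\ge4/3$.

The lower bound for $\s$ is Sidorenko's construction. What is new is the choice of the groups and Theorem \ref{thmeta}. The factor $M$ raises the exponent from $2$ to $2pq$, although each of its proper subgroups has order $1$, $p$ or $q$. We show that this reduces the product-one condition in $M$ to a single congruence modulo a prime much smaller than $n$. Such a congruence can be imposed on the low-weight words of a binary code at a small cost in dimension.

An abelian group of exponent $n$ has an element of order $n$, and there this reduction is not available. We therefore do not obtain an infinite family of abelian counterexamples. Nor do we determine $\s(G_{r,p,q})$ or decide whether $4/3$ is optimal.

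Section \ref{lemmas} collects two lemmas on products in $M$ and three on binary vectors. Theorem \ref{thmeta} is proved in Section \ref{sec:eta}, and Theorem \ref{thmgao} in Section \ref{sec:egz}.

\section{Auxiliary results}\label{lemmas}

Let $N=\langle y\rangle$, and let $\phi:M\to\FF_q$ be the homomorphism onto the additive group of $\FF_q$ with $\phi(x)=1$ and $\phi(y)=0$. Its kernel is $N$. Let $\mathcal K$ consist of $N$ and the $p$ conjugates of $\langle x\rangle$. By Sylow's Theorems, these $p+1$ groups of prime order are all the non-trivial proper subgroups of $M$.

The first lemma is a standard use of the Cauchy-Davenport Theorem. That theorem states that $|AB|\ge\min\{p,|A|+|B|-1\}$ for non-empty $A,B\subset C_p$.

\begin{lemma}\label{lemmaswap}
Let $T\in\F(M)$ contain $p-1$ disjoint pairs of non-commuting terms. If the images under $\phi$ of the terms of $T$ have sum zero, then $T$ is product-one.
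\end{lemma}

\begin{proof}
Let the pairs be $g_i\bd h_i$, for $i\in[1,p-1]$, and let $w$ be the product of the other terms in any fixed order. By hypothesis, $z=g_1h_1\cdots g_{p-1}h_{p-1}w$ lies in $N$. As $M/N$ is abelian, we have $h_ig_i=z_ig_ih_i$ with $z_i\in N\setminus\{1\}$. Put $u_i=g_1h_1\cdots g_{i-1}h_{i-1}$ and $z_i'=u_iz_iu_i^{-1}\in N\setminus\{1\}$.

Interchanging $g_i$ and $h_i$ for every $i$ in a set $I\subset[1,p-1]$ changes the product from $z$ to $\big(\prod_{i\in I}z_i'\big)z$. The Cauchy-Davenport Theorem gives $\{1,z_1'\}\cdots\{1,z_{p-1}'\}=N$. Hence some choice of $I$ gives the product $1$.
\end{proof}

The required pairs exist unless the sequence almost lies in a proper subgroup.

\begin{lemma}\label{lemmapairs}
Suppose that $T\in\F(M)$ has more than $2p-4$ terms outside $K$, for every $K\in\mathcal K$. Then $T$ contains $p-1$ disjoint pairs of non-commuting terms.
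\end{lemma}

\begin{proof}
Take a maximal family of disjoint non-commuting pairs, and let $j$ be its size. The remaining terms commute pairwise. Since $M$ is non-abelian, they all lie in some $K\in\mathcal K$. Therefore $2j>2p-4$, that is, $j\ge p-1$.
\end{proof}

We now turn to binary vectors. A {\em code of length $L$} is a subspace of $\FF_2^L$. The {\em weight} $|a|$ of $a\in\FF_2^L$ is its number of non-zero coordinates. Given a prime $\ell$ and {\em labels} $c_1,\dots,c_L\in\FF_\ell$, we write
$$c(a)=\sum_{i:\,a_i=1}c_i\in\FF_\ell.$$
For odd $\ell$, the map $c$ is in general not additive, so its zeros need not form a subspace. The next lemma compensates for this. Its proof is the polynomial argument for bounds of Frankl-Wilson type \cite{FW,ABS}.

\begin{lemma}\label{lemmarank}
Let $A\subset\FF_2^L$ satisfy $c(a+a')\ne0$ for all distinct $a,a'\in A$. Then $|A|\le\sum_{j=0}^{\ell-1}\binom Lj$.
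\end{lemma}

\begin{proof}
Regard the coordinates of binary vectors as the integers $0$ and $1$. For $a\in A$, let
$$P_a(X_1,\dots,X_L)=1-\Big(\sum_{i=1}^Lc_i(a_i+X_i-2a_iX_i)\Big)^{\ell-1}\in\FF_\ell[X_1,\dots,X_L].$$
At a binary vector $a'$, the inner sum equals $c(a+a')$. Hence $P_a(a)=1$ and $P_a(a')=0$ for $a'\in A\setminus\{a\}$. So the $P_a$ are linearly independent as functions on $\{0,1\}^L$. As such functions, they are combinations of squarefree monomials of degree at most $\ell-1$, and the bound follows.
\end{proof}

From now on, let $R=\sum_{j=0}^{p-1}\binom{2n}{j}$. Since $2n=4pq$, the usual estimate $\sum_{j=0}^{p}\binom mj\le(em/p)^p$ yields
\begin{equation}\label{boundR}
R+1\le\sum_{j=0}^{p}\binom{4pq}{j}\le(4eq)^p\le2^b.
\end{equation}
The following result is Plotkin's bound \cite{Pl} with an additional congruence condition.

\begin{lemma}\label{lemmaplotkin}
Let $t\ge2$, let $\ell\le p$ be a prime, and let $c_1,\dots,c_L\in\FF_\ell$, where $L\le 2n(1-1/t)$. Then every code $\C$ of length $L$ and dimension at least $(t-1)b$ contains a vector $a$ with
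$$1\le|a|\le n\qquad\text{and}\qquad c(a)=0.$$
\end{lemma}

\begin{proof}
Consider the graph on $\C$ in which distinct $a,a'$ are adjacent when $c(a+a')=0$. By Lemma \ref{lemmarank}, it has no independent set of size $R+1$. By Erd\H os \& Szekeres \cite{ES}, a graph with at least $\binom{R+t-1}{t-1}$ vertices has an independent set of size $R+1$ or a clique of size $t$. From \eqref{boundR}, we obtain
$$\binom{R+t-1}{t-1}=\prod_{j=1}^{t-1}\frac{R+j}{j}\le(R+1)^{t-1}\le2^{(t-1)b}\le|\C|.$$
Hence there is a clique $a^{(1)},\dots,a^{(t)}$.

If exactly $k$ of these vectors are non-zero in a given coordinate, then that coordinate contributes $k(t-k)\le t^2/4$ to $\sum_{i<j}|a^{(i)}+a^{(j)}|$. Thus some $i<j$ satisfy
$$|a^{(i)}+a^{(j)}|\le\frac{Lt^2/4}{\binom t2}=\frac{Lt}{2(t-1)}\le n.$$
The vector $a=a^{(i)}+a^{(j)}$ is non-zero, lies in $\C$, and has $c(a)=0$.
\end{proof}

Our last lemma removes a small set of unwanted vectors from a code.

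\begin{lemma}\label{lemmasubcode}
Let $\C$ be a code, let $m\ge1$ be an integer, and let $B\subset\C\setminus\{0\}$ with $|B|<2^m$. Then $\C$ has a subspace of codimension at most $m$ that is disjoint from $B$.
\end{lemma}

\begin{proof}
The kernel of a uniformly random linear map $\C\to\FF_2^m$ contains a given non-zero vector with probability $2^{-m}$. Hence it meets $B$ with probability less than one.
\end{proof}

\section{On the $\eta$-constant: Proof of Theorem \ref{thmeta}}\label{sec:eta}

We begin with the lower bound. Let $f_1,\dots,f_r$ be a basis of $C_2^r$, and consider the sequence
$$f_1\bd\dots\bd f_r\bd x^{[q-1]}\bd y^{[p-1]}.$$
Projecting onto $C_2^r$ and onto $M/N$, we see that a product-one subsequence contains no $f_i$ and no $x$. It consists of fewer than $p$ copies of $y$, so it is empty. Therefore $\eta(G_{r,p,q})\ge\d(G_{r,p,q})+1\ge r+p+q-1$.

For the upper bound, identify $C_2^r$ with $\FF_2^r$, put $L=r+(2t+1)b$, and let
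$$S=(v_1,g_1)\bd\dots\bd(v_L,g_L)\in\F(G_{r,p,q}),\qquad v_i\in\FF_2^r,\quad g_i\in M.$$
By hypothesis, $L\le2n(1-1/t)$. The code
$$\C=\Big\{a\in\FF_2^L\ \Big|\ \sum_{i=1}^La_iv_i=0\Big\}$$
has dimension at least $L-r=(2t+1)b$. For $a\in\C$, let $T_a\in\F(M)$ consist of the terms $g_i$ with $a_i=1$. The corresponding vectors $v_i$ have sum zero in every order. So it suffices to find $a\in\C$ such that $1\le|a|\le n$ and $T_a$ is product-one.

For $K\in\mathcal K$, define
$$J_K=\{i\in[1,L]\mid g_i\notin K\}\qquad\text{and}\qquad\C_K=\{a\in\C\mid a_i=0\text{ for every }i\in J_K\}.$$
We distinguish two cases, according to the dimensions of the codes $\C_K$.

\begin{enumerate}[(1)]
\item Case $\dim\C_K\ge(t-1)b$ for some $K\in\mathcal K$. Let $\ell=|K|\in\{p,q\}$, and fix an isomorphism $\psi$ from $K$ onto the additive group of $\FF_\ell$. Put $c_i=\psi(g_i)$ for $i\notin J_K$, and $c_i=0$ for $i\in J_K$. Lemma \ref{lemmaplotkin} gives $a\in\C_K$ with $1\le|a|\le n$ and $c(a)=0$. All the terms of $T_a$ lie in $K$, and $\psi$ maps their product to $c(a)=0$. Hence $T_a$ is product-one.

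\item Case $\dim\C_K<(t-1)b$ for every $K\in\mathcal K$. Let $B_K$ be the set of non-zero $a\in\C$ with at most $2p-4$ non-zero coordinates in $J_K$, and let $B=\bigcup_{K\in\mathcal K}B_K$.

Every set of at most $2p-4$ indices is a union of two sets of at most $p-1$ indices. Since $L\le2n$, the vectors of $B_K$ have at most $R^2$ distinct restrictions to $J_K$. Two vectors of $\C$ with the same restriction differ by an element of $\C_K$. Using \eqref{boundR} and $p+1\le2^b$, we get
$$|B|\le\sum_{K\in\mathcal K}R^2|\C_K|<(p+1)\,2^{2b}\,2^{(t-1)b}\le2^{(t+2)b}.$$
By Lemma \ref{lemmasubcode}, there is a subspace $\C'\subset\C$ disjoint from $B$ with
$$\dim\C'\ge(2t+1)b-(t+2)b=(t-1)b.$$

Apply Lemma \ref{lemmaplotkin} to $\C'$, with $\ell=q$ and $c_i=\phi(g_i)$. We obtain $a\in\C'$ with $1\le|a|\le n$ such that the images under $\phi$ of the terms of $T_a$ have sum zero. As $a$ is non-zero and not in $B$, the sequence $T_a$ has more than $2p-4$ terms outside every $K\in\mathcal K$. By Lemmas \ref{lemmapairs} and \ref{lemmaswap}, it is product-one.
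\end{enumerate}

In both cases $S$ has a short product-one subsequence, and so $\eta(G_{r,p,q})\le L$.
\qed

\section{On the Erd\H os-Ginzburg-Ziv constant: Proof of Theorem \ref{thmgao}}\label{sec:egz}

Let $G=G_{r,p,q}$. We first recall Sidorenko's construction \cite{Si} in the form that we need. Let $u,f_1,\dots,f_{r-1}$ be a basis of $C_2^r$, put $f_0=1$, and let
$$S=f_0\bd(f_0u)\bd f_1\bd(f_1u)\bd\dots\bd f_{r-1}\bd(f_{r-1}u).$$
Suppose that $T$ is a product-one subsequence of $S$ of length $n$. For $i\ge1$, the exponent of $f_i$ shows that $T$ contains both terms of the pair $f_i\bd(f_iu)$ or neither. Since $n$ is even, the same holds for $i=0$. So $T$ consists of $n/2=pq$ complete pairs, and its product is $u^{pq}=u\ne1$, a contradiction. Thus $S$ is $n$-product-one free, and $\s(G)\ge2r+1$.

Consequently, whenever $r$ and $t$ satisfy the hypothesis of Theorem \ref{thmeta}, we have
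\begin{equation}\label{gap}
\s(G)-\big(\eta(G)+n-1\big)\ge r-n-(2t+1)b+2.
\end{equation}
It remains to choose the parameters.

\begin{enumerate}[(a)]
\item Take $t=4$ and $r=3pq-9b$, so that $r+9b=2n(1-1/4)$. The function $\log_2(4eq)/q$ is decreasing for $q\ge211$, and $18\log_2(4e\cdot211)<201$. Hence
$$18b\le18p\log_2(4eq)+18<\frac{201}{211}\,pq+18.$$
In particular $r\ge1$, so Theorem \ref{thmeta} applies. The right-hand side of \eqref{gap} is
$$pq-18b+2>\frac{10}{211}\,pq-16=\frac{5n}{211}-16\ge\frac n{50},$$
where the last inequality holds because $n>2\cdot211^2$.

\item Take $t=\lceil4/\delta\rceil$. Since $b/n\le(\log_2(4eq)+1)/(2q)$, we have $(2t+1)b\le\delta n/2$ once $q$ is large in terms of $\delta$. For $r\le(2-\delta)n$, it follows that
$$r+(2t+1)b\le(2-\delta/2)n\le2n(1-1/t).$$
So \eqref{gap} applies, and its right-hand side is at least $r-n-\delta n$.

\item Choose $0<\delta<\min\{1,\varepsilon\}$, take $t$ and $q$ as in (b), and let $r=\lfloor(2-\delta)n\rfloor$. Then $\eta(G)\le2n$ by Theorem \ref{thmeta}, while $\s(G)\ge2r+1>(4-2\delta)n-1$. Therefore
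$$\frac{\s(G)}{\eta(G)+n-1}>\frac{(4-2\delta)n-1}{3n}=\frac43-\frac{2\delta}3-\frac1{3n}>\frac43-\varepsilon$$
for all sufficiently large $q$.\qed
\end{enumerate}

\end{document}
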